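\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand*{\thesubsection}{\thesection\alph{subsection}}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PT}{\mathcal P(\T)}
\newcommand{\PC}{\mathcal P_c(\T)}
\newcommand{\RR}{\mathcal R}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Rigidity, Kazhdan and nullpotent sequences]{Rigidity, Kazhdan and nullpotent sequences:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rigidity sequences; Kazhdan sets; nullpotent sequences; Erd\H os--Taylor sequences; additive bases}

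\begin{abstract}
Badea, Grivaux and Matheron determined which implications hold between three properties of a sequence of integers: being a rigidity sequence, being non-Kazhdan, and being nullpotent. The first implies the other two, and nothing else holds. We give a short self-contained proof of this theorem. A coupling of a measure with itself replaces the density argument and Mazur's theorem, and an explicit set of finite sums replaces the random construction of a nullpotent Kazhdan sequence. We also obtain the two rigidity criteria of the same authors from a single induction.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with three ways in which a sequence of integers may be regarded as small. They come from representation theory, from ergodic theory and from the theory of topological groups, and they were compared by Badea, Grivaux and Matheron in \cite{BGM}. Our purpose is to reach the same conclusions by direct computation.

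We write $\T$ for the unit circle, $\PT$ for the compact metrizable space of Borel probability measures on $\T$ with the topology of weak convergence, and $\PC$ for the set of continuous (atomless) ones. We put $\widehat\mu(n):=\int z^n\,d\mu(z)$.

\subsection{Kazhdan sets}
The first notion originates in Property (T).

\begin{definition}\label{def:K}
A set $Q\subseteq\Z$ is \emph{Kazhdan} if, for some $\ep>0$, we have $\sup_{n\in Q}\|U^nx-x\|\ge\ep$ whenever $U$ is a unitary operator without non-zero fixed vectors and $x$ is a unit vector. A sequence is Kazhdan if its set of terms is.
\end{definition}

Equidistribution is a standard source of Kazhdan sets; see \cite{BG1}.

\subsection{Rigidity sequences}
We use the spectral form of the second notion.

\begin{definition}
A measure $\sigma\in\PT$ is \emph{rigid} for a sequence of integers $(n_k)_{k\ge0}$ if $\widehat\sigma(n_k)\to1$. We call $(n_k)$ a \emph{rigidity sequence} if it admits a continuous rigid measure.
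\end{definition}

The dynamical definition asks for a weakly mixing transformation $T$ such that $f\circ T^{n_k}\to f$ for all $f\in L^2$. The spectral measure of a unit vector of mean zero is then continuous and rigid. The converse is also true \cite{BDLR,EG}, but Theorem \ref{main} below does not depend on it.

\subsection{Nullpotent sequences}
The third notion was studied by Ruzsa \cite{R} and, under the name of $T$-sequence, by Zelenyuk and Protasov \cite{ZP}.

\begin{definition}
A sequence of integers is \emph{nullpotent} if it tends to $0$ in some Hausdorff group topology on $\Z$.
\end{definition}

By a \emph{norm} on $\Z$ we mean an even subadditive function $N:\Z\to[0,\infty)$ which vanishes exactly at $0$. The distance $N(m-n)$ then defines a Hausdorff group topology. So $(n_k)$ is nullpotent as soon as $N(n_k)\to0$ for some norm $N$.

\subsection{The main theorem}
For $Q\subseteq\Z$ and $r\ge1$, let $B_r(Q)$ be the set of all sums $\pm x_1\pm\dots\pm x_r$ with $x_i\in Q$. A set $R\subseteq\Z$ is a \emph{set of recurrence} if, for any probability-preserving system $(X,m,T)$ and any set $A$ with $m(A)>0$, some non-zero $n\in R$ satisfies $m(A\cap T^{-n}A)>0$.

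\begin{theorem}[{\cite[Section 3]{BGM}}]\label{main}\leavevmode
\begin{enumerate}
\item[\rm(a)] Every rigidity sequence is non-Kazhdan and nullpotent.
\item[\rm(b)] Some increasing sequence of positive integers is neither Kazhdan nor nullpotent.
\item[\rm(c)] Some increasing sequence of positive integers is both Kazhdan and nullpotent. Its set of terms $Q$ may be chosen so that all translates of $Q$ are sets of recurrence and all the sets $B_r(Q)$ have density zero. In particular, a Kazhdan set need not be an asymptotic basis of $\Z$.
\end{enumerate}
\end{theorem}

By (a), the sequences in (b) and (c) are not rigidity sequences. Hence the four remaining implications between ``rigidity sequence'', ``non-Kazhdan'' and ``nullpotent'' all fail.

In \cite{BGM}, the non-Kazhdan part of (a) is obtained by showing that continuous rigid measures are dense in $\PT$, and then applying Mazur's theorem in $c_0$. Here the required measure is given by a formula (Lemma \ref{coupling}).

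Part (c) is proved in \cite{BGM} with random sets, by quoting an equidistribution theorem which goes back to Bourgain \cite{B} and two theorems of Ruzsa \cite{R}. The authors note that they know no explicit Kazhdan set which fails to be an additive basis. Kadyrov \cite{Kad} has very recently shown that the multiplicative semigroup generated by six primes is Kazhdan. This semigroup is nullpotent (see \cite{S}), so it is an explicit example, but the proof rests on deep methods from Diophantine approximation. Our example is
\[
1,\ 3,\ 10,\ 13,\ 31,\ 125,\ 156,\ 501,\ 532,\ \dots,
\]
and each of its two main properties is checked in a few lines.

The example consists of finite sums of terms of an Erd\H os--Taylor sequence $p_{j+1}=a_jp_j+1$ (see \cite{ET}), and it has close antecedents. Aaronson, Hosseini and Lema\'nczyk \cite[Proposition 3.3]{AHL} observed that $\sum a_j^{-2}=\infty$ forces $\sum|z^{p_j}-1|^2=\infty$ for all $z\ne1$, and used this to find super-lacunary sequences which are not IP-rigid. Sums over blocks of indices are used with $a_j=j$ in \cite[Section 5]{BGM}, following ideas of Katznelson and Grivaux, to build a Bohr dense \emph{rigidity} sequence. Our inequality \eqref{pair} occurs in essence in both papers. What we add is that, when $a_j\to\infty$ slowly, the block sums form a Kazhdan set while tending to $0$ for a supremum norm on their digits. This contrast between a supremum norm and a sum of squares is in the spirit of the exotic groups of \cite{HC,Ban}.

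\subsection{Structure of the paper}
Two standard facts are recalled, with proofs, in Section \ref{prelim}. Theorem \ref{main} is proved in Section \ref{implications}. Apart from basic measure theory, its proof uses only spectral measures and the mean ergodic theorem. The next two sections are complements on which this proof does not depend. Section \ref{criteria} gives a short proof of the rigidity criteria of \cite{BGM}, and Section \ref{random} recovers the almost sure version of (c). Section \ref{open} recalls a question that our method leaves open.

\section{Preliminary facts}\label{prelim}

\subsection{The seminorm of a measure}
For $\mu\in\PT$ and $n\in\Z$, set
\[
\|n\|_\mu:=\int_\T|z^n-1|\,d\mu(z).
\]
This is an even and subadditive function of $n$.

\begin{fact}\label{easy}\leavevmode
\begin{enumerate}
\item We have $|\widehat\mu(n)-1|\le\|n\|_\mu\le(2\,|\widehat\mu(n)-1|)^{1/2}$. Thus $\mu$ is rigid for $(n_k)$ exactly when $\|n_k\|_\mu\to0$.
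\item Let $Q\subseteq\Z$. If $\sup_{n\in Q}\|n\|_\mu$ can be made arbitrarily small with $\mu(\{1\})=0$, then $Q$ is not Kazhdan.
\end{enumerate}
\end{fact}

\begin{proof}
For (1), use $\int|z^n-1|^2d\mu=2\operatorname{Re}(1-\widehat\mu(n))$ and the Cauchy--Schwarz inequality. For (2), let $U$ be multiplication by $z$ on $L^2(\mu)$. It has no non-zero fixed vector, and $\|U^n\mathbf 1-\mathbf 1\|^2\le2\|n\|_\mu$.
\end{proof}

\subsection{Averages of characters}
The next fact is well known; compare \cite[Theorem 3.20]{BGM}.

\begin{fact}\label{average}
Let $Q\subseteq\N$. Assume that there are finite sets $Q_q\subseteq Q$ with $\#Q_q\to\infty$ and
\begin{equation}\label{equi}
\lim_{q\to\infty}\frac1{\#Q_q}\sum_{n\in Q_q}z^n=0\qquad\text{for all }z\in\T\setminus\{1\}.
\end{equation}
Then $Q$ is Kazhdan, with $\ep=\sqrt2$, and its translates are sets of recurrence.
\end{fact}

\begin{proof}
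Let $U$ be a linear isometry of a Hilbert space and $P$ the orthogonal projection onto its fixed vectors. Let $\mu$ be the spectral measure of a vector $x$, so that $\widehat\mu(n)=\langle U^nx,x\rangle$ for $n\ge0$. The mean ergodic theorem gives $\mu(\{1\})=\|Px\|^2$. By \eqref{equi} and dominated convergence,
\[
\frac1{\#Q_q}\sum_{n\in Q_q}\widehat\mu(n+t)\longrightarrow\|Px\|^2\qquad\text{for all }t\in\Z.
\]
If $P=0$ and $\|x\|=1$, the average of $\|U^nx-x\|^2=2-2\operatorname{Re}\widehat\mu(n)$ over $Q_q$ therefore tends to $2$. This is the first assertion. If $Uf=f\circ T$ and $x=\mathbf 1_A$, then $\|Px\|\ge\langle Px,\mathbf 1\rangle=m(A)>0$. So $\widehat\mu(n+t)\neq0$ for infinitely many $n\in Q$, and this number equals $m(A\cap T^{-(n+t)}A)$ when $n+t>0$.
\end{proof}

\section{Implications and counterexamples}\label{implications}

The three subsections below prove the three parts of Theorem \ref{main}.

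\subsection{Rigidity sequences are non-Kazhdan and nullpotent}
A rigid measure already makes $\|n_k\|_\sigma$ small for all but finitely many $k$. The following lemma takes care of the other terms, at the price of a factor $2$. It uses a familiar device, the relatively independent coupling over a finite partition.

\begin{lemma}\label{coupling}
For any $\sigma\in\PC$ and $\delta>0$, there is $\rho\in\PC$ such that
\[
\|n\|_\rho\le\min\bigl(\delta|n|,\;2\|n\|_\sigma\bigr)\qquad\text{for all }n\in\Z.
\]
\end{lemma}

\begin{proof}
Cut $\T$ into finitely many arcs $A$ of length at most $\delta$, and put
\[
\lambda:=\sum_{A\,:\,\sigma(A)>0}\frac{\sigma|_A\otimes\sigma|_A}{\sigma(A)}.
\]
This is a probability measure on $\T^2$ with both marginals equal to $\sigma$, and $|z-w|\le\delta$ for $\lambda$-almost every $(z,w)$. Let $\rho$ be its image under $(z,w)\mapsto z\overline w$. By Fubini's theorem each set $\{z=uw\}$, $u\in\T$, is null for $\sigma\otimes\sigma$, hence for $\lambda$. So $\rho$ is continuous. Finally $\|n\|_\rho=\int|z^n-w^n|\,d\lambda$, and the integrand is bounded both by $|n|\,|z-w|$ and by $|z^n-1|+|w^n-1|$.
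\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \rm(a)]
Let $\sigma\in\PC$ be rigid for $(n_k)$. Since $z^n=1$ has finitely many solutions when $n\ne0$, the function $\|\cdot\|_\sigma$ is a norm, and $(n_k)$ is nullpotent. (This observation is that of \cite{BGM}.)

Given $\ep>0$, choose $K$ with $2\|n_k\|_\sigma\le\ep$ for $k>K$, and then $\delta>0$ with $\delta|n_k|\le\ep$ for $k\le K$. The measure $\rho$ of Lemma \ref{coupling} satisfies $\sup_k\|n_k\|_\rho\le\ep$. By Fact \ref{easy}, $(n_k)$ is not Kazhdan.
\end{proof}

\begin{remark}
The sharper statement \cite[Theorem 3.1]{BGM} follows as well. The measure $\rho$ is rigid, since $\|n_k\|_\rho\le2\|n_k\|_\sigma$. So for any rigid $\nu\in\PT$, the measure $\mu:=\nu*\rho$ is continuous and rigid, and $|\widehat\mu(n_k)-\widehat\nu(n_k)|\le|\widehat\rho(n_k)-1|\le\ep$ for every $k$.
\end{remark}

\subsection{A non-Kazhdan sequence need not be nullpotent}
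Here we keep an example from \cite[Proposition 3.11]{BGM}, and check it by hand.

\begin{proof}[Proof of Theorem \ref{main} \rm(b)]
Let $(n_k)$ be the increasing enumeration of $\{2^l,\,2^l+1\,;\ l\ge0\}$. It is not nullpotent, because $n_{k+1}-n_k=1$ infinitely often. Let $\mu$ be the uniform measure on the points $e^{2\pi i/2^j}$, $1\le j\le M$. Then $\mu(\{1\})=0$, and for all $l\ge0$,
\[
\|2^l\|_\mu\le\frac1M\sum_{j>l}2\pi\,2^{l-j}=\frac{2\pi}M,
\qquad
\|2^l+1\|_\mu\le\|2^l\|_\mu+\|2^0\|_\mu\le\frac{4\pi}M .
\]
As $M$ is arbitrary, Fact \ref{easy} shows that $(n_k)$ is not Kazhdan.
\end{proof}

\subsection{An explicit nullpotent Kazhdan sequence}
For $q\ge0$, let $I_q$ be the set of integers $j$ with $2^q\le j<2^{q+1}$, and put $a_j:=q+2$ for $j\in I_q$. Define
\[
p_1:=1,\qquad p_{j+1}:=a_jp_j+1,
\]
and
\[
Q_q:=\Bigl\{\sum_{j\in F}p_j\,;\ \emptyset\ne F\subseteq I_q\Bigr\},\qquad Q:=\bigcup_{q\ge0}Q_q .
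\]
Since $a_j\ge2$, we have
\begin{equation}\label{growth}
p_1+\dots+p_j<2p_j<p_{j+1}.
\end{equation}
In particular, different sets $F$ give different sums. Let $(n_k)$ be the increasing enumeration of $Q$. Part (c) of Theorem \ref{main} is the conjunction of the next three propositions.

\begin{proposition}
The sequence $(n_k)$ is nullpotent.
\end{proposition}

\begin{proof}
For $n\in\Z$, set
\[
N(n):=\inf\Bigl\{\max_j\frac{|c_j|}{a_j}\,;\ n=\sum_jc_jp_j\Bigr\},
\]
where the $c_j$ are integers, all but finitely many being zero. This function is finite (as $p_1=1$), even and subadditive, and $N(0)=0$. On the finite set $Q_q$ we have $N\le1/(q+2)$, so $N(n_k)\to0$.

To see that $N$ is a norm, we show that $N(n)\ge1/(4|n|)$ for $n\ne0$. Write $n=\sum_{j\le J}c_jp_j$ with $c_J\ne0$, and let $t:=\max_j|c_j|/a_j$. If $t\ge1/4$, there is nothing to prove. Otherwise $|c_j|p_j\le p_{j+1}/4$ for all $j$, and \eqref{growth} gives
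\[
|n|\ge p_J-\tfrac14(p_2+\dots+p_J)\ge p_J/2 .
\]
Hence $a_J\le2^J\le2p_J\le4|n|$, and $t\ge1/a_J\ge1/(4|n|)$.
\end{proof}

\begin{proposition}
The set $Q$ is Kazhdan, and its translates are sets of recurrence.
\end{proposition}

\begin{proof}
Fix $z\in\T\setminus\{1\}$. For $j\in I_q$ we have $1=p_{j+1}-(q+2)p_j$, whence
\begin{equation}\label{pair}
|z-1|\le|z^{p_{j+1}}-1|+(q+2)\,|z^{p_j}-1| .
\end{equation}
So at least one of $z^{p_j}$, $z^{p_{j+1}}$ lies at distance $|z-1|/(q+3)$ or more from $1$. Also, for $w\in\T$,
\[
\Bigl|\frac{1+w}2\Bigr|=\Bigl(1-\frac{|w-1|^2}4\Bigr)^{1/2}\le e^{-|w-1|^2/8}.
\]
Let $I\subseteq I_q$ consist of $2h$ consecutive integers. Splitting $I$ into $h$ pairs $\{j,j+1\}$, we get
\begin{equation}\label{product}
\Bigl|\frac1{2^{\#I}}\sum_{F\subseteq I}z^{\sum_{j\in F}p_j}\Bigr|
=\prod_{j\in I}\Bigl|\frac{1+z^{p_j}}2\Bigr|
\le\exp\Bigl(-\frac{h\,|z-1|^2}{8(q+3)^2}\Bigr).
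\end{equation}
For $I=I_q$ and $q\ge1$ we have $h=2^{q-1}$, and the right-hand side tends to $0$. The term $F=\emptyset$ is negligible, so \eqref{equi} holds and Fact \ref{average} applies.
\end{proof}

\begin{proposition}
For each $r\ge1$, the set $B_r(Q)$ has density zero.
\end{proposition}

\begin{proof}
Let $X$ be large and define $J$ by $p_J\le2X<p_{J+1}$; we may assume that $a_J\ge4r$. A non-zero $n\in B_r(Q)$ has the form $\sum_{j\le L}c_jp_j$ with integers $|c_j|\le r$ and $c_L\ne0$. If $L>J$, then $|n|\ge p_L-2rp_{L-1}\ge p_L/2>X$ by \eqref{growth}. So $B_r(Q)$ has at most $(2r+1)^J$ elements in $[-X,X]$. Since $p_{j+1}/p_j\to\infty$, this number is $o(p_J)$, hence $o(X)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
Like the random sequences of \cite{BGM}, the sequence $(n_k)$ is Hartman equidistributed: $\frac1K\sum_{k<K}z^{n_k}\to0$ for all $z\in\T\setminus\{1\}$. Indeed, the sets $Q_q$ follow one another, and complete ones are handled by \eqref{equi}. For $q\ge3$, let $I$ consist of the first $2^{q-2}$ elements of $I_q$, and let $M:=2^{\#I}$. By \eqref{growth}, an initial segment of $\{0\}\cup Q_q$ is a disjoint union of translates of $\{\sum_{j\in F}p_j\,;\ F\subseteq I\}$ and of fewer than $M$ further points. The translates are controlled by \eqref{product}. The further points are negligible because $\#Q_{q-1}=M^2-1$.
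\end{remark}

\section{Criteria for rigidity}\label{criteria}

\subsection{The statement}
Fix a sequence of integers $(n_k)$, and put $f_k(\mu):=|\widehat\mu(n_k)-1|$. Let $\RR$ be the convex set of rigid measures, and let $\RR_\ep$ be the set of all $\mu\in\PT$ with $\limsup_kf_k(\mu)<\ep$.

\begin{theorem}[{\cite[Theorems 4.1 and 4.3]{BGM}}]\label{crit}
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $(n_k)$ is a rigidity sequence.
\item[\rm(ii)] $\RR$ is dense in $\PT$.
\item[\rm(iii)] $\RR_\ep$ is dense in $\PT$ for every $\ep>0$.
\item[\rm(iv)] $\RR\cap\PC$ is dense in $\PT$.
\end{enumerate}
\end{theorem}

In \cite{BGM}, one goes from (iii) to (ii) by two nested inductions, and from (ii) to (iv) by combining the theorems of Mazur and Baire in $c_0$ and its bidual. We pass from (iii) to (iv) in one step, with running averages. The idea of moving only a small part of the mass at each stage comes from Fayad and Thouvenot \cite{FT}, and averages of measures from $\RR_\ep$ already appear in \cite[Claim 4.7]{BGM}.

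\subsection{Proof of Theorem \ref{crit}}
The implications (iv)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii) are trivial.

\begin{proof}[Proof that \rm(i)$\Rightarrow$(ii)]
We argue much as in \cite[Section 2]{BGM}. Let $\sigma\in\RR\cap\PC$. Its support is uncountable, so it contains a point $z$ of infinite order. For $p\ge1$ and an open arc $A\ni z$, let $\mu$ be the image of $\sigma|_A/\sigma(A)$ under $u\mapsto u^p$. Then $\|n\|_\mu\le p\|n\|_\sigma/\sigma(A)$, so $\mu\in\RR$; and $\mu\to\delta_{z^p}$ as $A$ shrinks to $z$. The points $z^p$ being dense in $\T$, the closed convex set $\overline\RR$ contains all Dirac masses and equals $\PT$.
\end{proof}

\begin{proof}[Proof that \rm(iii)$\Rightarrow$(iv)]
The functions $f_k$ are convex, continuous and at most $2$. The function $\alpha(\mu):=\sup_z\mu(\{z\})$ is convex too. For $t>0$, the set $\{\alpha<t\}$ is dense, as it contains $\PC$. It is also open: if $\alpha(\mu)<t$, then $\T$ is covered by finitely many closed arcs of $\mu$-measure less than $t$, and these inequalities persist near $\mu$. Put $h_j:=\frac1j(1+\frac12+\dots+\frac1j)$, so that $h_j\to0$.

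Let $V_0\subseteq\PT$ be open and non-empty, and let $K_0:=0$. We choose inductively measures $\nu_j$, integers $K_j$, and open neighborhoods $V_j$ of
\[
\mu_j:=\frac{\nu_1+\dots+\nu_j}j .
\]
At step $j\ge1$, the measures $\nu_j$ for which $\mu_j\in V_{j-1}$ form an open set. This set is non-empty: it is $V_0$ if $j=1$, and it contains $\mu_{j-1}$ otherwise. So we can pick $\nu_j$ in it with $\alpha(\nu_j)<1/j$ and $\nu_j\in\RR_{1/j}$. Take $K_j>K_{j-1}$ such that $f_k(\nu_j)<1/j$ for all $k\ge K_j$.

If $k\ge K_{j-1}$, then $f_k(\nu_i)<1/i$ for all $i<j$, and $f_k(\nu_j)\le2$. By convexity, $\mu=\mu_j$ therefore satisfies
\begin{equation}\label{opencond}
\alpha(\mu)<h_j\qquad\text{and}\qquad f_k(\mu)<h_j+\frac2j\quad\text{for }K_{j-1}\le k<K_j .
\end{equation}
These are finitely many open conditions. Let $V_j$ be an open neighborhood of $\mu_j$ on which they hold, with $\overline{V_j}\subseteq V_{j-1}$.

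By compactness, some $\mu$ lies in all the sets $V_j$. It satisfies \eqref{opencond} for every $j$, so it is a continuous rigid measure belonging to $V_0$.
\end{proof}

\begin{remark}
If the group $\{z\in\T\,;\ z^{n_k}\to1\}$ is infinite, then its finitely supported probability measures are rigid and dense in $\PT$. So $(n_k)$ is a rigidity sequence, as was shown in \cite{BG2}, extending \cite{FT}.
\end{remark}

\section{Random sequences}\label{random}

In \cite{BGM}, part (c) of Theorem \ref{main} is derived from an almost sure statement. We have not needed it, but we include a proof for completeness. The arguments of this section are the classical ones for random sets (compare \cite{B,R}), and no novelty is claimed for them.

\begin{theorem}[{\cite[Theorem 3.16]{BGM}}]
Let $\xi_n$, $n\ge1$, be independent $\{0,1\}$-valued variables with means $\theta_n\in(0,1)$, and put $s_N:=\theta_1+\dots+\theta_N$. Assume that
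\[
\frac{s_N}{\log N}\to\infty,\qquad\sum_{n\le N}|\theta_{n+1}-\theta_n|=o(s_N),\qquad\theta_n=O(n^{\ep-1})\ \text{ for all }\ep>0 .
\]
Then, almost surely, the set $A:=\{n\,;\ \xi_n=1\}$ is Kazhdan, its translates are sets of recurrence, and its increasing enumeration is nullpotent.
\end{theorem}

\begin{proof}
Put $S_N(z):=\sum_{n\le N}(\xi_n-\theta_n)z^n$ and fix $t\in(0,1)$. Since $e^u\le1+u+u^2$ on $[-1,1]$, we have $\mathbb E\,e^{tb(\xi_n-\theta_n)}\le e^{t^2\theta_n}$ for $b\in[-1,1]$. By Markov's inequality, each of $\pm\operatorname{Re}S_N(z)$, $\pm\operatorname{Im}S_N(z)$ exceeds $2ts_N$ with probability at most $e^{-t^2s_N}$. As $\sum N^2e^{-t^2s_N}<\infty$, almost surely $|S_N|\le4ts_N$ at all $N^2$-th roots of unity once $N$ is large. Now $S_N$ is $N^2$-Lipschitz on $\T$ and $t$ is arbitrary, so $\sup_\T|S_N|=o(s_N)$ almost surely. In particular $\#(A\cap[1,N])\sim s_N$. Moreover,
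\[
|1-z|\,\Bigl|\sum_{n\le N}\theta_nz^n\Bigr|\le2+\sum_{n<N}|\theta_{n+1}-\theta_n|=o(s_N).
\]
So the sets $A\cap[1,N]$ satisfy \eqref{equi}, and Fact \ref{average} gives the first two assertions.

For the last one we use the criterion of \cite{R,ZP}: a sequence $(n_k)$ is nullpotent if, for all $r\ge1$ and $m\ne0$, there is $K$ with $m\notin B_r(\{n_k\,;\ k\ge K\})$. After collecting equal terms, it suffices to show that for fixed non-zero integers $m,c_1,\dots,c_d$, the equation $c_1x_1+\dots+c_dx_d=m$ almost surely has finitely many solutions $x_1>\dots>x_d$ in $A$. Here $x_1$ is determined by $x_2,\dots,x_d$, and $\theta_{x_1}\le Cx_1^{-1/2}\le C\prod_{i\ge2}x_i^{-1/(2d)}$. The expected number of solutions is thus at most $C\bigl(\sum_n\theta_nn^{-1/(2d)}\bigr)^{d-1}$, which is finite.
\end{proof}

\section{An open question}\label{open}

The estimate \eqref{product} depends on the additive structure of $Q$, and says nothing about sets defined multiplicatively. In particular it does not touch the following question from \cite{BG2,BGM}, which \cite{Kad} also leaves open.

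\begin{question}
Is $\{2^i3^j\,;\ i,j\ge0\}$ a Kazhdan set?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHL} J.~Aaronson, M.~Hosseini and M.~Lema\'nczyk, \emph{IP-rigidity and eigenvalue groups}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1057--1076; arXiv:1203.2257.

\bibitem{BG1} C.~Badea and S.~Grivaux, \emph{Kazhdan sets in groups and equidistribution properties}, J. Funct. Anal. \textbf{273} (2017), 1931--1969.

\bibitem{BG2} C.~Badea and S.~Grivaux, \emph{Kazhdan constants, continuous probability measures with large Fourier coefficients and rigidity sequences}, Comment. Math. Helv. \textbf{95} (2020), 99--127.

\bibitem{BGM} C.~Badea, S.~Grivaux and \'E.~Matheron, \emph{Rigidity sequences, Kazhdan sets and group topologies on the integers}, J. Anal. Math. \textbf{143} (2021), 313--347; arXiv:1812.09014.

\bibitem{Ban} W.~Banaszczyk, \emph{Additive subgroups of topological vector spaces}, Lecture Notes in Math. 1466, Springer, 1991.

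\bibitem{BDLR} V.~Bergelson, A.~del Junco, M.~Lema\'nczyk and J.~Rosenblatt, \emph{Rigidity and non-recurrence along sequences}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1464--1502.

\bibitem{B} J.~Bourgain, \emph{On the maximal ergodic theorem for certain subsets of the integers}, Israel J. Math. \textbf{61} (1988), 39--72.

\bibitem{EG} T.~Eisner and S.~Grivaux, \emph{Hilbertian Jamison sequences and rigid dynamical systems}, J. Funct. Anal. \textbf{261} (2011), 2013--2052.

\bibitem{ET} P.~Erd\H os and S.~J.~Taylor, \emph{On the set of points of convergence of a lacunary trigonometric series and the equidistribution properties of related sequences}, Proc. London Math. Soc. (3) \textbf{7} (1957), 598--615.

\bibitem{FT} B.~Fayad and J.-P.~Thouvenot, \emph{On the convergence to $0$ of $m_n\xi$ mod $1$}, Acta Arith. \textbf{165} (2014), 327--332.

\bibitem{HC} W.~Herer and J.~P.~R.~Christensen, \emph{On the existence of pathological submeasures and the construction of exotic topological groups}, Math. Ann. \textbf{213} (1975), 203--210.

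\bibitem{Kad} S.~Kadyrov, \emph{Nonconcentration for circle endomorphisms and lacunary Kazhdan sets}, preprint (2026), arXiv:2612.50253.

\bibitem{R} I.~Z.~Ruzsa, \emph{Arithmetical topology}, in Number theory, Vol.~I (Budapest, 1987), Colloq. Math. Soc. J\'anos Bolyai 51, North-Holland, 1990, 473--504.

\bibitem{S} S.~V.~Skresanov, \emph{Group topologies on the integers and $S$-unit equations}, Sibirsk. Mat. Zh. \textbf{61} (2020), 687--691; arXiv:1911.11963.

\bibitem{ZP} E.~G.~Zelenyuk and I.~V.~Protasov, \emph{Topologies on abelian groups}, Math. USSR-Izv. \textbf{37} (1991), 445--460.

\end{thebibliography}

\end{document}
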